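\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{theorem}{Theorem}{Theorems}
\crefname{section}{Section}{Sections}

\newcommand{\D}{\ensuremath{\mathcal{D}}\xspace}
\newcommand{\K}{\ensuremath{\mathcal{K}}\xspace}
\newcommand{\T}{\ensuremath{\mathcal{T}}\xspace}
\newcommand{\Oh}{\ensuremath{\mathcal{O}}\xspace}
\newcommand{\RR}{\ensuremath{\mathbb{R}}\xspace}
\newcommand{\W}[1]{\ensuremath{\mathsf{W[#1]}}\xspace}
\newcommand{\twosphere}{\textsc{2-dim-sphere}\xspace}
\newcommand{\gridtiling}{\textsc{Grid Tiling}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}

\title{A simpler proof of the parameterized hardness of finding a 2-sphere in a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

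\begin{document}

\maketitle

\begin{abstract}
Burton, Cabello, Kratsch and Pettersson proved that it is \W{1}-hard to decide whether a simplicial complex contains a 2-sphere with at most $k$ triangles, and that an $f(k)n^{o(\sqrt{k})}$-time algorithm would contradict ETH. We give a simpler proof, directly from \clique. The complex is a zonohedron in which each edge is copied once per vertex of the input graph, and each face once per ordered pair of adjacent vertices. No gadget is needed to stop a sphere from using two copies of the same cell, because the Jordan curve theorem already forbids it. We also shorten the proof of the matching $2^{\Oh(k)}n^{\Oh(\sqrt{k})}$ upper bound.
\end{abstract}

\section{Introduction}

A simple closed curve drawn on a ball always cuts its surface in two, while a curve drawn on a doughnut need not. This is perhaps the most familiar way to tell the 2-sphere from the other closed surfaces. In this paper we use it to show that spheres are hard to find.

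Our spaces are simplicial complexes, made of triangles that meet along edges and vertices. One can test in polynomial time whether such a complex is a sphere. Searching for a sphere inside it is a different matter, since many triangles may meet at an edge and we have to decide which two of them, if any, to keep.

\subparagraph*{Our work.}
We revisit the following problem of Burton, Cabello, Kratsch and Pettersson~\cite{BCKP}. Throughout, $n$ is the number of simplices of $\K$.

\begin{quote}
\twosphere\\
\textbf{Input:} A simplicial complex $\K$ of dimension 2 and an integer $k\ge 1$.\\
\textbf{Question:} Is some subcomplex of $\K$ a triangulation of the 2-sphere with $k$ or fewer triangles?
\end{quote}

We give a new proof of their main theorem.

\begin{theorem}\label{theorem:lower}
Parameterized by $k$, \twosphere is \W{1}-hard. If it can be solved in time $f(k)n^{o(\sqrt{k})}$ with $f$ computable, then $r$-cliques in $N$-vertex graphs can be detected in time $g(r)N^{o(r)}$ with $g$ computable, and hence the Exponential Time Hypothesis (ETH) fails.
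\end{theorem}

Refutations of ETH were announced in October 2026; see~\cite{MIT}. We make no use of them. They are our reason for stating the consequence for cliques, which keeps its meaning without ETH.

The proof in~\cite{BCKP} starts from \gridtiling, whose hardness in turn comes from \clique~\cite{Marx}. Each possible entry of a grid cell becomes a square of 16 triangles. The squares of one cell are pinched together at their centers, so that a surface can use only one of them, and a separate back sheet closes the grid into a sphere. Seven identification rules assemble these pieces.

Our construction has two rules, and it needs neither the pinching, nor the back sheet, nor the intermediate problem. We replace the grid by a zonohedron, which is already a sphere. Its faces form closed belts, any two of which cross, so each belt can stand for one vertex of a clique. Since the belts have no ends, every square carries each label on an even number of its sides, and a parity count then does the work of the pinching.

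The lower bound is matched by an algorithm, also from~\cite{BCKP}.

\begin{theorem}\label{theorem:upper}
There is an algorithm for \twosphere with running time $2^{\Oh(k)}n^{\Oh(\sqrt{k})}$.
\end{theorem}

Here we keep the original strategy, which is to try each triangulation and apply color-coding. Our only contribution is to replace three lemmas on colored barycentric subdivisions by one short lemma on uncolored graphs. We do not treat the deletion problem that is also studied in~\cite{BCKP}.

\subparagraph*{Related work.}
The closest work is~\cite{BCKP}, which contains the only earlier proof of \cref{theorem:lower} that we know. From it we take the idea of representing local choices by squares glued along labeled 2-edge paths. We also take the observations that a sphere uses whole squares, and that a sphere with at most one square per cell must spread to all cells.

The \textsf{NP}-hardness of the problem goes back to a sketch by Ivanov~\cite{Ivanov}. Black, Blaser, Nayyeri and V{\aa}gset~\cite{BBNV} study the search for surfaces with treewidth as the parameter. Blaser, Brun, Salbu and V{\aa}gset~\cite{BBSV} reduce a variant of \clique to a different problem, that of finding a small chain with a prescribed boundary.

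Our tools are classical. Zonohedra are treated in~\cite[Section 7.3]{Ziegler}. Squares whose sides read $u,v,u,v$, for an edge $uv$ of a graph, are the 2-cells of the Salvetti complex of a right-angled Artin group~\cite{Charney}. Our parity count is the simplest case of the dual-curve arguments used for diagrams of such squares~\cite{CrispWiest,Sageev}.

\subparagraph*{Organization.}
\Cref{section:background} collects the standard facts that we use. We prove \cref{theorem:lower} in \cref{section:hardness} and \cref{theorem:upper} in \cref{section:algorithm}, and close with some remarks in \cref{section:conclusion}.

\section{Background and notation}\label{section:background}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. For parameterized complexity we follow~\cite{Cygan}.

\subparagraph*{Topological background.}
A \emph{sphere} is a simplicial complex homeomorphic to the 2-sphere. A sphere is the union of its triangles, and each of its edges lies in exactly two triangles. By the Jordan curve theorem, removing a cycle $C$ from a sphere leaves two connected regions, and the two triangles at an edge lie in different regions exactly when that edge belongs to $C$.

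\subparagraph*{Zonohedra.}
For $r\ge 3$, let $z_i=(1,i,i^2)$ for $i\in[r]$, and consider the convex polytope
\[
Z=\{\lambda_1z_1+\dots+\lambda_rz_r \mid 0\le\lambda_1,\dots,\lambda_r\le 1\}\subset\RR^3 .
\]
We reserve the word \emph{face} for its 2-dimensional faces. Each edge of $Z$ is parallel to exactly one $z_i$, and we call $i$ its \emph{type}. We need two well-known properties.
\begin{itemize}
\item[(Z1)] Each face is a parallelogram whose sides have two types $i<j$. Each pair $i<j$ occurs for exactly two faces, so there are $r(r-1)$ faces.
\item[(Z2)] The edges of each type can be ordered cyclically so that consecutive ones are opposite sides of a face.
\end{itemize}

To verify all this, maximize $\langle w,\cdot\rangle$ over $Z$ for some $w\ne0$. This forces $\lambda_i=1$ if $\langle w,z_i\rangle>0$ and $\lambda_i=0$ if $\langle w,z_i\rangle<0$, and it leaves $\lambda_i$ free if $w\perp z_i$. Any three of the $z_i$ are linearly independent, so at most two coefficients are free. One free coefficient gives an edge. Two free coefficients $\lambda_i,\lambda_j$ give a parallelogram, and they occur for the two directions $\pm z_i\times z_j$; this is (Z1). Turning $w$ once around the plane $z_i^\perp$ visits all edges of type $i$, passing from each to the next across a face; this is (Z2). These $r$ turns also list the edges and faces of $Z$ in time polynomial in $r$.

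\section{Hardness of 2-dim-sphere}\label{section:hardness}

We prove \cref{theorem:lower} by a polynomial-time reduction from the following problem.

\begin{quote}
\clique\\
\textbf{Input:} A graph $G$ on $N$ vertices and an integer $r\ge 1$.\\
\textbf{Question:} Does $G$ have $r$ pairwise adjacent vertices?
\end{quote}

\begin{theorem}[\cite{CHKX,DF}]\label{theorem:clique}
Parameterized by $r$, \clique is \W{1}-hard. If it can be solved in time $g(r)N^{o(r)}$ with $g$ computable, then ETH fails.
\end{theorem}

Let $(G,r)$ be given. We may assume that $3\le r\le N$ and that $G$ has an edge, since the other instances are trivial. We build $\K$ from the vertex set of $Z$ by two rules.
\begin{itemize}
\item For each edge $e=pq$ of $Z$ and each vertex $v$ of $G$, join $p$ to $q$ by a 2-edge path with a new middle vertex. We call this path the \emph{strand over $e$ with label $v$}.
\item For each face $F$ of $Z$, with types $i<j$, and each ordered pair $(u,v)$ of adjacent vertices of $G$, take the strands with label $u$ over the two sides of $F$ of type $i$, and those with label $v$ over the two sides of type $j$. They form an 8-cycle, which we fill with eight triangles around a new center vertex. We call this disk the \emph{square $\sigma(F,u,v)$ over $F$}, and the four strands its \emph{sides}.
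\end{itemize}
Set $k=8r(r-1)$. The next two lemmas show that $(G,r)$ and $(\K,k)$ have the same answer.

\begin{lemma}\label{lemma:clique-to-sphere}
If $G$ has an $r$-clique, then $\K$ contains a sphere with $k$ triangles.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r$ be a clique. Over each face $F$, with types $i<j$, take the square $\sigma(F,v_i,v_j)$. At an edge of type $i$, both neighboring squares use the strand with label $v_i$. The chosen squares therefore form a copy of the boundary of $Z$, with each of the $r(r-1)$ faces cut into eight triangles.
\end{proof}

\begin{lemma}\label{lemma:sphere-to-clique}
If $\K$ contains a sphere $\K'$, of any size, then $G$ has an $r$-clique.
\end{lemma}

\begin{proof}
An edge at the center of a square lies in only two triangles of $\K$, so $\K'$ contains both or neither. Hence $\K'$ is a union of whole squares, and each strand in $\K'$ is a side of exactly two of them.

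We claim that $\K'$ has at most one strand over each edge of $Z$. Suppose it has two, with labels $u\ne v$. Together they form a cycle $C$. Let $\D$ be the set of squares of $\K'$ in one of the two regions bounded by $C$. Each of the two strands of $C$ is a side of exactly one square of $\D$, and every other strand is a side of zero or two. So if we count the sides with label $u$, square by square over $\D$, the total is odd. But every square has zero or two sides with label $u$. This contradiction proves the claim.

A square is determined by its sides, so by the claim $\K'$ has at most one square over each face. The two squares of $\K'$ at a strand over $e$ thus lie over the two different faces at $e$. Consequently, if $\K'$ has a square over some face, it has one over each neighboring face. As $\K'$ is nonempty, it has a square over every face, and exactly one strand over every edge.

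Opposite sides of a square have equal labels. By (Z2), all strands of $\K'$ over edges of type $i$ therefore have the same label $v_i$. By (Z1), for all $i<j$ the sphere $\K'$ contains a square $\sigma(F,v_i,v_j)$, so $v_i$ and $v_j$ are adjacent, and in particular distinct.
\end{proof}

The complex $\K$ is built in polynomial time and has $n=\Oh(r^2N^2)=\Oh(N^4)$ simplices. By \cref{lemma:clique-to-sphere,lemma:sphere-to-clique} we have a parameterized reduction from \clique. Since $\sqrt{k}=\Theta(r)$, it turns an $f(k)n^{o(\sqrt{k})}$-time algorithm for \twosphere into a $g(r)N^{o(r)}$-time algorithm for \clique, where $g$ is computable if $f$ is. Together with \cref{theorem:clique}, this proves \cref{theorem:lower}.

\section{A matching algorithm for 2-dim-sphere}\label{section:algorithm}

For a 2-dimensional complex $\K$, let $I(\K)$ be the bipartite graph whose classes are the vertices and the triangles of $\K$, with each triangle adjacent to its three vertices.

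\begin{lemma}\label{lemma:incidence}
A sphere $\T$ is isomorphic to a subcomplex of $\K$ if and only if $I(\T)$ is isomorphic to a subgraph of $I(\K)$.
\end{lemma}

\begin{proof}
A copy of $\T$ clearly gives a copy of $I(\T)$. Conversely, let $\varphi$ embed $I(\T)$ in $I(\K)$. Since $I(\T)$ is connected, $\varphi$ either preserves or exchanges the two classes. If it exchanges them, each vertex of $\T$ lies in only three triangles, so $\T$ is the boundary of a tetrahedron. In that case we compose $\varphi$ with the automorphism of $I(\T)$ that exchanges each vertex with the opposite triangle. Thus we may assume that $\varphi$ preserves the classes. The image of a triangle $\{a,b,c\}$ is then a triangle containing the distinct vertices $\varphi(a),\varphi(b),\varphi(c)$, so $\varphi$ embeds $\T$ in $\K$.
\end{proof}

\begin{proof}[Proof of \cref{theorem:upper}]
We first list the spheres with $t\le k$ triangles, in the standard way. Cutting such a sphere along a spanning tree gives a $(t+2)$-gon triangulated by diagonals, and the sphere is recovered from a non-crossing pairing of the sides. The triangulations and the pairings are both counted by Catalan numbers. So in time $2^{\Oh(k)}$ we can try all of them and keep the outcomes that are simplicial spheres.

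Alon, Yuster and Zwick~\cite[Theorem 6.3]{AYZ} decide whether an $m$-vertex graph has a subgraph isomorphic to a given $h$-vertex graph of treewidth $w\ge1$ in time $2^{\Oh(h)}m^{\Oh(w)}$. For each sphere $\T$ on our list, $I(\T)$ is planar with $\Oh(k)$ vertices, so its treewidth is $\Oh(\sqrt{k})$~\cite[Chapter 7]{Cygan}. We can therefore search for $I(\T)$ in $I(\K)$ in time $2^{\Oh(k)}n^{\Oh(\sqrt{k})}$. By \cref{lemma:incidence}, doing so for the whole list solves the problem.
\end{proof}

\section{Conclusion}\label{section:conclusion}

The proofs of \cref{lemma:clique-to-sphere,lemma:sphere-to-clique} give a bijection between the ordered $r$-cliques of $G$ and the spheres in $\K$, so the reduction also applies to counting.

The argument is specific to the sphere, and $\K$ may contain other closed surfaces even when $G$ has no $r$-clique. For example, let $u$ and $u'$ be distinct neighbors of $v$. Cover the belt of faces with sides of type $1$ once by the squares $\sigma(F,u,v)$ and once by the squares $\sigma(F,u',v)$. The two annuli form a torus, on which two strands over a common edge do not separate. For target surfaces of higher genus, the pinched squares of~\cite{BCKP} thus remain useful.

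Finally, Burton et al.\ ask how hard \twosphere is for complexes embedded in $\RR^3$. The vertex links of our complex are in general not planar, so our reduction does not answer this question.

\begin{thebibliography}{99}

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{BBNV}
M.~Black, N.~Blaser, A.~Nayyeri, and E.~R. V{\aa}gset.
ETH-tight algorithms for finding surfaces in simplicial complexes of bounded treewidth.
arXiv:2203.07566, 2022.

\bibitem{BBSV}
N.~Blaser, M.~Brun, L.~M. Salbu, and E.~R. V{\aa}gset.
The parameterized complexity of finding minimum bounded chains.
\emph{Comput. Geom.}, 122:102102, 2024.

\bibitem{BCKP}
B.~Burton, S.~Cabello, S.~Kratsch, and W.~Pettersson.
The parameterized complexity of finding a 2-sphere in a simplicial complex.
arXiv:1802.07175, 2018. Preliminary version in \emph{Proc. STACS 2017}, LIPIcs 66, 18:1--18:14.

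\bibitem{Charney}
R.~Charney.
An introduction to right-angled Artin groups.
\emph{Geom. Dedicata}, 125:141--158, 2007.

\bibitem{CHKX}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{J. Comput. Syst. Sci.}, 72(8):1346--1367, 2006.

\bibitem{CrispWiest}
J.~Crisp and B.~Wiest.
Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups.
\emph{Algebr. Geom. Topol.}, 4:439--472, 2004.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{DF}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoret. Comput. Sci.}, 141:109--131, 1995.

\bibitem{Ivanov}
S.~Ivanov.
Sketch of NP-hardness posted on MathOverflow, as cited in~\cite{BCKP}.

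\bibitem{Marx}
D.~Marx.
A tight lower bound for planar multiway cut with fixed number of terminals.
In \emph{Proc. ICALP 2012}, pages 677--688.

\bibitem{MIT}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{Sageev}
M.~Sageev.
Ends of group pairs and non-positively curved cube complexes.
\emph{Proc. London Math. Soc.}, 71(3):585--617, 1995.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Springer, 1995.

\end{thebibliography}

\end{document}
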